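\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal1}{Theorem 1}
\newtheorem*{informal2}{Theorem 2}
\newtheorem*{informal3}{Theorem 3}
\newtheorem*{informal4}{Theorem 4}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\round}{\mathrm{round}}

\title{Short Proofs for Online Pricing and Prediction\\ from Revealed Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consumer with an unknown linear utility function repeatedly spends her budget on $n$ divisible goods, and a merchant sees what she buys. Amin, Cummings, Dworkin, Kearns and Roth gave efficient algorithms with per-round regret $O(n^2\log(1/\delta)/T)$ when the merchant sets prices, and with $O(n^2\log(1/\delta))$ mistakes when he only predicts purchases. Here $\delta$ is the granularity of the values. We give simpler proofs of both bounds. The pricing algorithm learns by marking down whatever is left on the shelf, and then mixes its prices with the production costs so that the consumer solves the merchant's optimization problem for him. The prediction algorithm runs one binary search for each pair of goods, and is deterministic.
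\end{abstract}

\section{Introduction}

We revisit the online {\em revealed preferences problem} of Amin, Cummings, Dworkin, Kearns and Roth \cite{ACDKR}. Day after day, a merchant offers one divisible unit of each of $n$ goods to the same consumer, who takes a best bundle among those she can afford. Her utility is linear, with unknown coefficients in $\{\delta,2\delta,\ldots,1\}$. The problem comes in two versions.

\textbf{\em (Price-Setting)} The merchant chooses the prices, up to a ceiling of $1$, and pays a production cost for what he sells. He wants to earn nearly as much as he could if he knew the utility function.

\textbf{\em (Exogenous Prices)} An adversary chooses the prices. The merchant must announce the exact bundle that will be bought, and wants to be wrong only a bounded number of times.

The two main results of \cite{ACDKR}, their Theorems 3 and 4, give an efficient algorithm for each version. We prove the same bounds with simpler algorithms. The only outside result we use is that continued fractions round a number to a nearest fraction of bounded denominator.

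\subsection{Our Results}

Our theorems are numbered to match those of \cite{ACDKR}. The first two are the steps toward the regret bound. They concern the price vectors $p^{(k)}_i=\min(1,v_i/v_k)$ introduced in that paper, where $v_i$ is the value of good $i$.

\begin{informal1}[Informal]
For some good $k$, moving $p^{(k)}$ slightly toward the vector of production costs gives nearly optimal profit, however the consumer breaks ties.
\end{informal1}

One exchange argument proves this. It replaces three lemmas of \cite{ACDKR}: a linear programming characterization of optimal prices, a knapsack computation of the merchant's preferred bundle, and a perturbation tailored to that bundle. Their offline theorem also makes the consumer's choice unique. The regret bound does not need this, and we do not reprove it.

\begin{informal2}[Informal]
Repeatedly marking down the goods that fail to sell out reveals every relevant $p^{(k)}$ in $O(n\log(1/\delta))$ rounds.
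\end{informal2}

The learner of \cite{ACDKR} locates a marginal good, searches for the values below it, runs a different inductive search for the values above it, and treats separately the goods that are always bought. Ours is a single loop, with one invariant and one potential function. Trying out the $n$ resulting price vectors gives the first main result.

\begin{informal3}[Informal]
An efficient price-setting algorithm has per-round regret $O(n^2\log(1/\delta)/T)$ over $T$ rounds.
\end{informal3}

For exogenous prices, \cite{ACDKR} sample from a polytope of hypotheses, track its volume through a sequence of epochs, and apply a concentration inequality. We instead charge each mistake to a pair of goods, and halve an interval belonging to that pair. This gives the second main result, with no failure probability.

\begin{informal4}[Informal]
An efficient deterministic algorithm makes $O(n^2\log(1/\delta))$ mistakes against adaptively chosen prices.
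\end{informal4}

Any mistake bound needs a convention about ties, which \cite{ACDKR} leave unstated. Section~\ref{sec:exog} explains why, and covers both unique optimal bundles and ties broken by an unknown priority order.

\subsection{Related Work}

The closest work is \cite{ACDKR}, from which we take the model, the vectors $p^{(k)}$, and the plan of learning before optimizing. We know of no earlier simplification of its proofs. Balcan et al.\ \cite{BDMUV} learn linear utilities from queries that may also set the budget. Roth, Ullman and Wu \cite{RUW} optimize profit against strongly concave utilities. Jabbari et al.\ \cite{JRRW} use the ellipsoid method to obtain polynomial mistake bounds for more general linear programs, assuming unique optima.

Two ideas in our pricing algorithm are borrowed. Giving an agent a small share of the principal's profit is a standard device in contract theory; see D\"utting, Roughgarden and Talgam-Cohen \cite{DRT}. We adapt it to a buyer with a hard budget. Lowering the price of goods in excess supply is Walras's t\^atonnement, and Bei, Garg and Hoefer \cite{BGH} use monotone price updates to find equilibria of unknown markets from demand queries.

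Our prediction algorithm keeps an interval for each ratio $v_i/v_j$, as Zadimoghaddam and Roth \cite{ZR} do in the PAC model. They predict with a valuation consistent with all the intervals. We apply halving \cite{Littlestone} to each interval separately and make no attempt at consistency, because even cyclic comparisons can be arranged along a path, as R\'edei showed \cite{Redei}. Oki and Sakaue \cite{OS} also charge mistakes to pairs, for M-convex action sets, where the order to be learned does not change with prices.

\section{Preliminaries}

Bundles $x$ and price vectors $p$ lie in $[0,1]^n$. The merchant knows the budget $B\ge0$, his costs $c\in[0,1]^n$, and the integer $N=1/\delta\ge2$. He does not know the values $v_i\in\{\delta,2\delta,\ldots,1\}$.\footnote{The preliminaries of \cite{ACDKR} also list the value $0$, but their introduction and proofs assume values bounded below, as we do. The assumption is needed: if $v=(1,0)$, $B=2$ and $c=0$, then $\OPT=2$, while a consumer who declines the worthless good never pays more than $1$.}
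An {\em outcome} is a pair $(p,x)$ such that $x$ maximizes $v\cdot x$ subject to $p\cdot x\le B$. Its {\em profit} is $(p-c)\cdot x$, and $\OPT$ is the supremum of the profits of all outcomes. Good $k$ is {\em left over} in the outcome if $x_k<1$. We call a good {\em optional} if it is left over in at least one outcome.

Each round $t$ produces an outcome $(p^t,x^t)$, in which the consumer may break ties adversarially. In the price-setting model the merchant picks $p^t$, and his {\em regret} is
\[
\OPT-\frac1T\sum_{t=1}^T(p^t-c)\cdot x^t .
\]
In the exogenous model he sees $p^t$, announces a bundle, and makes a {\em mistake} if it differs from $x^t$.

All our proofs rest on the usual optimality condition for the fractional knapsack problem.

\begin{lemma}\label{lem:exchange}
Let $(p,x)$ be an outcome in which good $k$ is left over. Then $p_k>0$, $p\cdot x=B$, and
\[
p_i/v_i\le p_k/v_k\qquad\text{whenever }x_i>0 .
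\]
Consequently, every outcome has revenue $p\cdot x=\min(B,\sum_ip_i)$.
\end{lemma}

\begin{proof}
If one of the three claims failed, the consumer would gain by taking a little more of good $k$: for free, with unspent money, or with money withdrawn from good $i$, respectively. The revenue formula follows because either some good is left over or she buys everything.
\end{proof}

For rational $z$, let $\round(z)$ be a closest fraction to $z$ with denominator at most $N$. Continued fractions compute it in time polynomial in the bit lengths of $z$ and $N$ \cite[Section 5.1]{GLS}. Distinct fractions of this kind are at least $\delta^2$ apart, and each $v_i/v_j$ is one of them. So
\begin{equation}\label{eq:round}
|z-v_i/v_j|<\delta^2/2\quad\Longrightarrow\quad\round(z)=v_i/v_j .
\end{equation}

\section{Maximizing Profit When the Merchant Sets Prices}

If $B=0$ or $B\ge n$, pricing every good at $1$ is optimal, so in this section we assume $0<B<n$. We first exhibit $n$ price vectors of which one is nearly optimal, then learn them, and finally choose among them.

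\subsection{Finding Nearly Optimal Prices}

Recall that $p^{(k)}_i=\min(1,v_i/v_k)\in[\delta,1]$. At these prices, all goods worth at most $v_k$ have the same value per dollar. Mixing in the costs makes the consumer favor those among them that cost the merchant least per dollar of revenue.

\begin{theorem}\label{thm:offline}
Let $0<\epsilon\le1$ and $\eta=\epsilon\delta/(2n)$. There is an optional good $k$ such that every outcome with prices $(1-\eta)p^{(k)}+\eta c$ has profit at least $\OPT-\epsilon$.
\end{theorem}

\begin{proof}
There are finitely many goods, so it suffices to fix an outcome $(p,x)$ and find an optional $k$ that guarantees its profit up to $\epsilon$. We may assume that some good is left over in $x$. Indeed, selling everything earns at most $B-\sum_ic_i$, while any outcome with all prices $1$ earns at least this much and leaves some good over.

Let $k$ be a most valuable good left over in $x$. Write $P=p^{(k)}$ and $Q=(1-\eta)P+\eta c\in[0,1]^n$, and let $(Q,y)$ be any outcome. By Lemma~\ref{lem:exchange}, $p_i\le P_i$ whenever $x_i>0$, so $P\cdot x\ge p\cdot x=B$. In particular $\sum_iP_i\ge B$. Since $|Q_i-P_i|\le\eta$ for all $i$,
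\begin{equation}\label{eq:revenue}
Q\cdot y=\min\Big(B,\sum_iQ_i\Big)\ge B-n\eta
\qquad\text{and}\qquad
P\cdot y\le B+n\eta\le P\cdot x+n\eta .
\end{equation}

It remains to compare costs. Suppose that $y_i>x_i$ and $y_j<x_j$. Then $y_i>0$ and $y_j<1$, so $Q_i/v_i\le Q_j/v_j$ by Lemma~\ref{lem:exchange}. Also $x_i<1$, so $v_i\le v_k$ and $P_i/v_i=1/v_k\ge P_j/v_j$. Dividing gives $Q_i/P_i\le Q_j/P_j$, which says that $c_i/P_i\le c_j/P_j$.

Let $\mu\in[0,1/\delta]$ be the largest $c_i/P_i$ among goods with $y_i>x_i$, or $0$ if there are none. We have just shown that $(c_i-\mu P_i)(y_i-x_i)\le0$ for every good $i$. Summing and using \eqref{eq:revenue},
\[
c\cdot(y-x)\le\mu\,P\cdot(y-x)\le n\eta/\delta .
\]
Hence $(Q-c)\cdot y\ge B-c\cdot x-n\eta-n\eta/\delta\ge(p-c)\cdot x-\epsilon$.
\end{proof}

\subsection{Learning by Markdowns}

Algorithm \texttt{Markdown} keeps a price tag $h_i$ on each good. In every round it offers a discount on all goods, and makes the discount permanent on those that are left over. Put
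\[
U=\frac{B}{\delta n},\qquad K=6n\lceil\log_2(1+2N^4)\rceil=O(n\log(1/\delta)).
\]

\begin{algorithm}[ht]
\caption{\texttt{Markdown}}
\begin{algorithmic}
\State $h_i\gets\min(1,U)$ for all $i$
\For{$K$ rounds}
  \State $\Delta\gets\sum_ih_i-B$
  \State Post the prices $p_i=\max(0,\,h_i-\Delta/(2n))$ and observe $x$
  \State $h_i\gets p_i$ for every $i$ with $x_i<1$
\EndFor
\State \textbf{return} $w^{(1)},\ldots,w^{(n)}$, where $w^{(k)}_i=\round(\min(1,h_i/h_k))$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:learn}
After its $K$ rounds, \emph{\texttt{Markdown}} returns $w^{(k)}=p^{(k)}$ for every optional good $k$.
\end{theorem}

\begin{proof}
We show that the tags decrease toward a market-clearing price vector $q$. Since $0<B<n$, by continuity there is a $\tau>0$ such that the numbers
\[
q_i=\min(1,v_i/\tau)\qquad\text{satisfy}\qquad\sum_iq_i=B .
\]
They have average $B/n$, and $q_i\ge\delta q_j$ for all $i,j$. Therefore $\delta^2U\le q_i\le U$.

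\begin{lemma}\label{lem:leftover}
If good $k$ is left over in an outcome $(p,x)$, then $q_k=v_k/\tau<p_k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:leftover}]
Suppose that $p_k\le v_k/\tau$. By Lemma~\ref{lem:exchange}, $p_i\le q_i$ whenever $x_i>0$. So $B=p\cdot x\le q\cdot x<\sum_iq_i=B$, where the strict inequality holds because $x_k<1$. This is a contradiction. Thus $v_k/\tau<p_k\le1$.
\end{proof}

The tags start with $q_i\le h_i\le\min(1,U)$ and $\Delta>0$. Consider a round that begins in this state, and let $m$ be the number of goods left over. The posted prices sum to at least $B+\Delta/2$, so the goods left over have total price at least $\Delta/2$. Thus $m\ge1$ and $mU\ge\Delta/2$, which together give $3m\ge1+\Delta/U$.

By Lemma~\ref{lem:leftover}, each of these $m$ goods has $p_i>q_i>0$. Its tag therefore stays above $q_i$, and drops by exactly $\Delta/(2n)$. The next value of $\Delta$ is $\Delta'=\Delta(1-m/(2n))>0$, so the stated conditions persist, and
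\[
1+\frac U{\Delta'}\;\ge\;1+\frac U\Delta\Big(1+\frac m{2n}\Big)\;\ge\;\Big(1+\frac1{6n}\Big)\Big(1+\frac U\Delta\Big).
\]
Hence $1+U/\Delta$ at least doubles every $6n$ rounds. After $K$ rounds it exceeds $1+2N^4$, and so $\Delta<\delta^4U/2\le\delta^2q_i/2$ for every $i$. As $\Delta$ is the sum of the nonnegative numbers $h_i-q_i$, we obtain
\[
q_i\le h_i<(1+\delta^2/2)\,q_i\qquad\text{for all }i .
\]
It follows that $\min(1,h_i/h_k)$ and $\min(1,q_i/q_k)$ differ by a factor less than $1+\delta^2/2$. Both are at most $1$, so they differ by less than $\delta^2/2$. If $k$ is optional, then $q_k=v_k/\tau<1$ by Lemma~\ref{lem:leftover}, so $\min(1,q_i/q_k)=\min(1,v_i/v_k)=p^{(k)}_i$. By \eqref{eq:round}, rounding recovers this number exactly.
\end{proof}

\subsection{Combining the Two Steps}

The merchant does not need to work out which goods are optional, or which $k$ is best. He can simply play the candidate that did best when it was last tried.

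\begin{algorithm}[ht]
\caption{\texttt{MarkdownAndShare}$(T)$}
\begin{algorithmic}
\State $w^{(1)},\ldots,w^{(n)}\gets\texttt{Markdown}$ \Comment{Stop early if the $T$ rounds run out}
\State $\eta\gets\delta/(2nT)$, and $s_k\gets+\infty$ for all $k$
\For{each remaining round}
  \State Choose $k$ with the largest score $s_k$, and post $(1-\eta)w^{(k)}+\eta c$
  \State $s_k\gets$ the profit earned in this round
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:regret}
For every $T\ge1$, and however the consumer breaks ties, \emph{\texttt{MarkdownAndShare}} has regret at most
\[
\frac{2n(K+n)+1}{T}=O\Big(\frac{n^2}{T}\log\frac1\delta\Big).
\]
Each round takes time polynomial in $n$, $\log(1/\delta)$, $\log T$ and the bit lengths of $B$ and $c$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:offline} with $\epsilon=1/T$ and Theorem~\ref{thm:learn}, some candidate always earns at least $\OPT-1/T$, so its score never falls below this level. A candidate that once earns less is therefore never chosen again. Including the learning rounds, at most $K+n$ rounds earn less than $\OPT-1/T$. Each of them loses at most $2n$, because all profits lie in $[-n,n]$. This proves the regret bound.

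For the running time, note that a common denominator of the tags grows by a factor of at most $2n$ per learning round. All numbers thus have polynomial length.
\end{proof}

This is the bound of \cite[Theorem 3]{ACDKR}, whose factor $\log((1-\delta)/\delta^2)$ is $\Theta(\log(1/\delta))$.

\section{Predicting Bundles When Prices Are Exogenous}\label{sec:exog}

Arbitrary choices among ties cannot be predicted. If $v=p=(1,1)$ and $B=1$, the consumer can pick a good by tossing a coin, and every algorithm errs with probability at least $1/2$ in every round. We therefore treat two conventions. In the first, we count only rounds in which her optimal bundle is unique. In the second, she has {\em fixed priorities}: she buys goods in decreasing order of $v_i/p_i$, and orders equal ratios by a fixed ranking unknown to the merchant.

Free goods are always taken in full, so in each round we predict this and set them aside. Below, all prices are positive.

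For each pair $i<j$, Algorithm \texttt{PairHalving} stores a closed interval containing $v_i/v_j$, initially $[0,N]$. Let $g_{ij}$ be its midpoint, and let $g_{ji}=1/g_{ij}$. Each pair also has a {\em favorite} member, initially arbitrary. At prices $p$, we say that $i$ {\em beats} $j$ if $g_{ij}>p_i/p_j$, or if equality holds and $i$ is the favorite. Exactly one good of each pair beats the other.

This relation may have cycles. Still, the goods can be listed so that each beats the next \cite{Redei}: insert them one at a time, each just before the first listed good that it beats, or at the end if there is none.

\begin{algorithm}[ht]
\caption{\texttt{PairHalving} (one round)}
\begin{algorithmic}
\State Observe $p$, and list the goods so that each beats the next
\State Predict the bundle obtained by buying in this order until the budget or the goods run out
\State Observe $x$
\If{the prediction was wrong}
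  \State Find $i$ immediately before $j$ in the list with $x_i<1$ and $x_j>0$ \Comment{Charge the pair $\{i,j\}$}
  \State Make $j$ the favorite of the pair
  \State Keep the closed lower half of its interval if $i<j$, and the closed upper half otherwise
  \State If the interval is shorter than $\delta^2$, replace it by the single point $\round(\text{its midpoint})$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:mistakes}
Let $M=\binom n2(3\log_2(1/\delta)+2)$. On any adaptively chosen sequence of prices, and however the consumer breaks ties, \emph{\texttt{PairHalving}} makes at most $M$ mistakes in rounds where her optimal bundle is unique. If she has fixed priorities, it makes at most $M$ mistakes in total. Each round takes time polynomial in $n$, $\log(1/\delta)$ and the bit lengths of $B$, $p$ and $x$.
\end{theorem}

\begin{proof}
First, a mistake always yields a pair to charge. If no consecutive goods have $x_i<1$ and $x_j>0$, then along the list $x$ reads $(1,\ldots,1,f,0,\ldots,0)$ for some $f\in[0,1]$. Such a bundle is determined by its total price, which is $\min(B,\sum_ip_i)$ by Lemma~\ref{lem:exchange}. So it is the predicted bundle.

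Next, for the charged pair, Lemma~\ref{lem:exchange} and the fact that $i$ beats $j$ give
\begin{equation}\label{eq:charge}
v_i/v_j\;\le\;p_i/p_j\;\le\;g_{ij}.
\end{equation}
Hence the half that we keep contains the true ratio, and by \eqref{eq:round} the rounding step is correct too. The interval starts with length $N$, so after at most $3\log_2N+1$ charges it is the single point given by the true ratio.

From then on, any charge to this pair has equality throughout \eqref{eq:charge}. The consumer could shift a little money from $j$ to $i$ at no loss, so her optimal bundle is not unique. This proves the first bound.

If she has fixed priorities, such a charge shows that she ranks $j$ ahead of $i$, and it makes $j$ the favorite. A further charge would again occur at a tie, now with $j$ listed before $i$. It would require $x_j<1$ and $x_i>0$, contrary to her ranking. Each pair is thus charged at most $3\log_2N+2$ times, which proves the second bound.

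Finally, a round needs $O(n^2)$ comparisons, one greedy purchase and at most one rounding, and the stored numbers have $O(\log N)$ bits.
\end{proof}

\section{Conclusion and Open Questions}

Both main results of \cite{ACDKR} follow from short applications of the knapsack optimality condition. For pricing, it shows that a leftover good is priced above its market-clearing level, and that a consumer who shares in the profit nearly minimizes the merchant's cost. For prediction, it shows that every mistake exposes a pair of consecutive goods. Our predictor ignores relations between different pairs, and it would be interesting to know whether an equally elementary algorithm can use them to make a number of mistakes nearly linear in $n$.

\end{document}
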